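\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand*{\block}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand*{\Oh}[1]{\ensuremath{\mathcal{O}(#1)}}
\newcommand*{\CSA}{\ensuremath{\mathsf{SA}_{\circ}}}
\newcommand*{\nxt}{\ensuremath{\mathsf{next}}}
\newcommand*{\prv}{\ensuremath{\mathsf{prev}}}
\newcommand*{\Split}{\ensuremath{\mathsf{split}}}

\title{Constructing the Bijective and the Extended\\ Burrows--Wheeler Transform in Two Sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bijective and the extended Burrows--Wheeler transform are both obtained by sorting the rotations of a collection of strings.
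Bannai, K\"arkk\"ainen, K\"oppl, and Pi\k{a}tkowski showed that this can be done in linear time for integer alphabets.
We give a short, self-contained proof of their theorem.
Following the plan of Baier's suffix sorting algorithm, we group the positions by their characters and sweep over the groups twice, first backwards and then forwards.
Each sweep is analyzed in one elementary lemma.
The analysis needs no recursion, no suffix types, and no property of Lyndon words.
Repeated strings, non-primitive strings, and strings of length one need no separate treatment.
\end{abstract}

\section{Introduction}

The Burrows--Wheeler transform (BWT)~\cite{burrows94} sorts the rotations of a string and lists their last characters.
The \emph{extended BWT} (eBWT)~\cite{mantaci07} does so for the rotations of several strings at once, comparing two rotations by their infinite repetitions.
Applied to the Lyndon factors of a text, it gives the \emph{bijective BWT} (BBWT)~\cite{gil12,kufleitner09}, from which the text can be recovered without a delimiter or an index.
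The difficulty in computing these two variants is that the strings have different lengths.
A short rotation may have to be repeated many times before it differs from a long one, and padding all strings to a common length can take quadratic space.

\block{Related Work}
Let $n$ be the total length of the input.
Bonomo et al.~\cite{bonomo14} computed both transforms in $\Oh{n \lg n/\lg\lg n}$ time.
The first linear bound is due to Bannai et al.~\cite{bannai21}, who adapted the recursive suffix sorting algorithm SAIS~\cite{nong11} to a decreasing sequence of distinct Lyndon words.
Boucher et al.~\cite{boucher21} simplified this by showing that the strings need be neither Lyndon words nor sorted.
Their algorithm still passes to primitive roots, sets aside the strings of length one, assigns types to the positions, sorts and names the so-called LMS substrings, recurses, and induces the final order.

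A second line of work, which is the closest to ours, starts with Baier's non-recursive suffix sorting algorithm GSACA~\cite{baier16}.
Olbrich et al.\ analyzed it in terms of longest Lyndon prefixes and the tree of previous smaller suffixes~\cite{olbrich22}, and generalized it to compute the BBWT and the eBWT in linear time~\cite{olbrich24}.
Olbrich~\cite{olbrich25} carried these principles over to Lyndon grammars.
For further algorithms we refer to the survey~\cite{bannai25}, and for constructions in small space to K\"oppl and I~\cite{koppl26}.

\block{Our Result}
We give a simpler proof of the following theorem.

\begin{theorem}[Bannai et al.~\cite{bannai21}]\label{thmMain}
In the word RAM model and over an integer alphabet of size $n^{\Oh{1}}$, the eBWT of a collection of strings of total length~$n$ and the BBWT of a string of length~$n$ can be computed deterministically in $\Oh{n}$ time.
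\end{theorem}

The plan of two sweeps over ordered groups is Baier's, and its use for these transforms is due to Olbrich et al.
Our contribution is a formulation that needs none of the accompanying structure theory.
We view the input as a set of cycles.
The first sweep repeatedly cuts the last group out of these cycles, and all we need to know about its outcome is that no pointer leads to a later group.
The second sweep reports the positions greedily.
Whenever it has no way to decide, the remaining candidates turn out to be equal, so any choice is correct.

For the eBWT, the only tool we take for granted is radix sort.
For the BBWT, we also use Duval's algorithm to find the factors that appear in its definition.

\section{Preliminaries}\label{secPrelim}

We work on a word RAM with words of $\Omega(\lg n)$ bits.
Characters come from $\Sigma = \{1,\ldots,\sigma\}$ with $\sigma = n^{\Oh{1}}$, so radix sort orders $n$ characters in $\Oh{n}$ time.

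\block{Strings and Orders}
We write $S[i]$ for the $i$-th character of a string~$S$, and $\prec$ for the lexicographic order on finite or infinite strings.
If $S = XY$ with $Y$ non-empty, then $YX$ is a \emph{conjugate} of~$S$.
Counted with multiplicity, $S$ thus has one conjugate for each of its positions.
For non-empty~$S$, let $S^\omega := SSS\cdots$.
The \emph{$\omega$-order} compares two non-empty strings $S$ and~$U$ by comparing $S^\omega$ and $U^\omega$ lexicographically.

\block{Extended Burrows--Wheeler Transform}
Let $T_1,\ldots,T_t$ be arbitrary non-empty strings, and let $T[1..n]$ be their concatenation.
For a position~$p$ of~$T$ lying in~$T_x$, let $p^+$ and $p^-$ be its successor and its predecessor when $T_x$ is read cyclically.
Let $W_p$ be the infinite repetition of the conjugate of~$T_x$ starting at~$p$, so that
\begin{equation}\label{eqUnfold}
  W_p = T[p]\, W_{p^+}.
\end{equation}
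A \emph{circular suffix array} is a permutation~$\CSA$ of $[1..n]$ with $W_{\CSA[1]} \preceq \cdots \preceq W_{\CSA[n]}$.
The \emph{eBWT} of $T_1,\ldots,T_t$ is the string whose $i$-th character is $T[\CSA[i]^-]$.
In other words, it lists the last characters of all conjugates in $\omega$-order.

The eBWT does not depend on how ties are broken.
Indeed, suppose that $W_p = W_q$, and let $m$ be the product of the lengths of the strings containing $p$ and~$q$.
Then $T[p^-] = W_p[m] = W_q[m] = T[q^-]$.

\block{Bijective Burrows--Wheeler Transform}
A \emph{Lyndon word} is a non-empty string that is smaller than each of its non-empty proper suffixes.
Every string can be written in exactly one way as a lexicographically non-increasing concatenation of Lyndon words, its \emph{Lyndon factors}~\cite{chen58}.
Duval's algorithm~\cite{duval83} finds these factors in linear time.
The \emph{BBWT} of a string is the eBWT of its Lyndon factors, taken with multiplicity.
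Our running example is $T = \texttt{babbababaab}$, whose factors are \texttt{b}, \texttt{abb}, \texttt{ab}, \texttt{ab}, \texttt{aab}.

\section{Reviewing Partition Refinement}\label{secSplit}

Like GSACA, we maintain a partition of the positions $[1..n]$ into a sequence of non-empty \emph{groups}.
We change it only by the following operation, which is standard in partition refinement~\cite{paige87} and has also been used to sort the states of automata~\cite{becker23}.
\begin{quote}
$\Split(P)$, for a set $P$ of positions: replace each group~$C$ that meets~$P$ by $C \setminus P$ followed by $C \cap P$, omitting the former if it is empty.
\end{quote}
To implement it, we keep the groups in a doubly linked list.
Each group is itself a doubly linked list of positions, and each position knows its group.
We go through~$P$ and move each position from its group~$C$ to a twin of~$C$, which we insert directly after~$C$ when we first meet~$C$.
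Afterwards we revisit the groups we have met, clear their references to their twins, and delete those that have become empty.
Hence $\Split(P)$ takes $\Oh{|P|}$ time.

\section{Our Algorithm}

We compute a circular suffix array of arbitrary non-empty strings $T_1,\ldots,T_t$.

\subsection{Groupings}

A \emph{grouping} consists of a sequence of groups as above and an array $\nxt[1..n]$ of positions, such that the following two conditions hold.
\begin{itemize}
\item[(G1)] If the group of~$p$ comes before the group of~$q$, then $W_p \prec W_q$.
\item[(G2)] For each group~$C$ there is a non-empty string~$U_C$, its \emph{context}, with $W_p = U_C\, W_{\nxt[p]}$ for all $p \in C$.
\end{itemize}
Contexts appear only in the analysis and are never stored.
We say that $p$ \emph{points to} $\nxt[p]$, and we call a grouping \emph{descending} if every position points into its own group or into an earlier one.

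By~\eqref{eqUnfold}, we obtain a grouping by setting $\nxt[p] := p^+$ and forming one group for each character occurring in~$T$, in alphabetical order.

\subsection{The Two Sweeps}

Algorithm~\ref{algMain} starts from this grouping.
Its first sweep makes the grouping descending.
It performs one \emph{round} for each group~$Z$, beginning with the last group.
After a round it moves to the group that then directly precedes~$Z$, which may have been created on the way.
In the round of~$Z$, the pointers that lead from earlier groups into~$Z$ \emph{jump} ahead until they have left~$Z$.\footnote{A round turns a context $U_C$ into contexts of the form $U_C U_Z^k$. In combinatorics on words, this is known as Lazard elimination of~$U_Z$; see~\cite{reutenauer93}. We use no result about it.}

The second sweep \emph{reports} the positions group by group.
Within a group, it prefers the position whose pointer target was reported earliest.

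\begin{algorithm}[ht]
\caption{Computing a circular suffix array.}\label{algMain}
\begin{algorithmic}[1]
\State group the positions by their characters; set $\nxt[p] \gets p^+$ and $\prv[p] \gets p^-$ for all $p$\label{lnInit}
\Statex \emph{First sweep}
\For{each group $Z$, from last to first}
  \State $P \gets \{\prv[q] : q \in Z\} \setminus Z$\label{lnCollect}
  \While{$P \neq \emptyset$}
    \State $\Split(P)$
    \State \textbf{for} each $p \in P$ \textbf{do} $\nxt[p] \gets \nxt[\nxt[p]]$, and then $\prv[\nxt[p]] \gets p$\label{lnJump}
    \State $P \gets \{p \in P : \nxt[p] \in Z\}$
  \EndWhile
\EndFor
\Statex \emph{Second sweep} (each group $C$ has a queue $Q_C$, initially empty)
\For{each group $C$, from first to last}
  \While{$C$ has an unreported position}
    \State $p \gets$ the first unreported position in $Q_C$, or any unreported position of $C$ if $Q_C$ has none\label{lnChoose}
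    \State report $p$, and append each $q$ with $\nxt[q] = p$ to the queue of the group of $q$
  \EndWhile
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Example}

The factors of our running example form the cycles $(1)$, $(2\;3\;4)$, $(5\;6)$, $(7\;8)$, and $(9\;10\;11)$.
Writing each group with its context, we start from $\texttt{a}\,\{2,5,7,9,10\}$ and $\texttt{b}\,\{1,3,4,6,8,11\}$.
Figure~\ref{figExample} traces both sweeps.
The result is the BBWT \texttt{babbbaaabab}.

\begin{figure}[ht]
\centering
\begin{tabular}{llll}
\toprule
$U_Z$ & $P$ & New pointers & Groups before $Z$ afterwards \\
\midrule
\texttt{b}  & $\{2,5,7,10\}$ & $2 \to 4$,\ $5 \to 5$,\ $7 \to 7$,\ $10 \to 9$ & $\texttt{a}\,\{9\}$,\ $\texttt{ab}\,\{2,5,7,10\}$ \\
\texttt{b}  & $\{2\}$ & $2 \to 2$ & $\texttt{a}\,\{9\}$,\ $\texttt{ab}\,\{5,7,10\}$,\ $\texttt{abb}\,\{2\}$ \\
\texttt{ab} & $\{9\}$ & $9 \to 9$ & $\texttt{aab}\,\{9\}$ \\
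\bottomrule
\end{tabular}

\bigskip
\begin{tabular}{l|c|ccc|c|cccccc}
Context & \texttt{aab} & \multicolumn{3}{c|}{\texttt{ab}} & \texttt{abb} & \multicolumn{6}{c}{\texttt{b}} \\
\hline
$p$       & \underline{9} & 10 & \underline{5} & \underline{7} & \underline{2} & 11 & 6 & 8 & 4 & 3 & \underline{1} \\
$\nxt[p]$ & 9 & 9 & 5 & 7 & 2 & 9 & 5 & 7 & 2 & 4 & 1 \\
$T[p^-]$  & \texttt{b} & \texttt{a} & \texttt{b} & \texttt{b} & \texttt{b} & \texttt{a} & \texttt{a} & \texttt{a} & \texttt{b} & \texttt{a} & \texttt{b}
\end{tabular}
\caption{Algorithm~\ref{algMain} on the running example.
\emph{Top}: The three iterations of the while loop in the first sweep. The rounds for \texttt{abb} and \texttt{aab} change nothing.
\emph{Bottom}: The positions in the order in which the second sweep reports them. The underlined ones were chosen when the queue had no unreported position.}
\label{figExample}
\end{figure}

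\subsection{Correctness and Time Complexity}

\begin{lemma}\label{lemFirst}
The first sweep produces a descending grouping in $\Oh{n}$ time.
\end{lemma}
\begin{proof}
In the round of a group~$Z$, let $A$ be the union of the groups before~$Z$.
We show by induction that each round starts with a grouping in which
\begin{equation}\label{eqCycles}
  \text{$\nxt$ permutes $A \cup Z$, and $\prv$ is its inverse on this set.}
\end{equation}
Line~\ref{lnInit} establishes this for the first round.
Now consider a round that starts in this way.
Line~\ref{lnCollect} collects exactly the positions of~$A$ that point into~$Z$.
So the round splits groups and changes $\nxt$ only within~$A$, and the sets $A$ and~$Z$ stay fixed.

\emph{The pointers.}
Consider the cycles of the permutation in~\eqref{eqCycles}.
The pointer of each collected position advances along its cycle, one position per iteration of the while loop, until it is back in~$A$.
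The round therefore cuts the positions of~$Z$ out of all cycles that meet~$A$.
At its end, $\nxt$ permutes~$A$, and Line~\ref{lnJump} has made $\prv$ its inverse on~$A$.
This is~\eqref{eqCycles} for the next round.

\emph{The groups.}
At the start of each iteration, the positions of~$P$ point into~$Z$, and those of $A \setminus P$ point into~$A$.
Let $C \subseteq A$ be a group.
For $p \in C \setminus P$ and $q \in C \cap P$, conditions (G1) and (G2) give
\[
  W_p = U_C\, W_{\nxt[p]} \prec U_C\, W_{\nxt[q]} = W_q ,
\]
so the split preserves~(G1).
Every $q \in C \cap P$ satisfies $W_q = U_C U_Z\, W_{\nxt[\nxt[q]]}$.
Hence (G2) holds after the jumps, with context $U_C U_Z$ for $C \cap P$ and context~$U_C$ for $C \setminus P$.
This completes the induction.

\emph{The outcome.}
Every position belongs to~$Z$ in exactly one round.
At that time it points into $A \cup Z$.
Its pointer never changes again, and the positions of~$A$ remain in groups before~$Z$.
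Thus the final grouping is descending.

\emph{The time.}
Each jump in the round of~$Z$ cuts a different position of~$Z$ out of its cycle.
The sizes of the sets~$P$ in this round therefore sum to at most~$|Z|$, and the round takes $\Oh{|Z|}$ time.
The sum over all rounds is $\Oh{n}$.
\end{proof}

\begin{lemma}\label{lemSecond}
Given a descending grouping, the second sweep reports a circular suffix array in $\Oh{n}$ time.
\end{lemma}
\begin{proof}
We show by induction that the position $p \in C$ chosen in Line~\ref{lnChoose} satisfies $W_p \preceq W_q$ for every unreported position~$q$.
The groups before~$C$ are fully reported, and (G1) covers the groups after~$C$, so let $q \in C$.
A position of~$C$ enters~$Q_C$ exactly when its pointer target is reported.
There are two cases.
\begin{itemize}
\item Suppose that $p$ is the first unreported position in~$Q_C$.
Then $\nxt[p]$ has been reported, and $\nxt[q]$ was not reported before it.
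The induction hypothesis gives $W_{\nxt[p]} \preceq W_{\nxt[q]}$, and (G2) gives $W_p \preceq W_q$.
\item Suppose that $Q_C$ has no unreported position.
Then every unreported position of~$C$ points to an unreported position.
That target lies again in~$C$, because the grouping is descending and the earlier groups are fully reported.
We can therefore apply (G2) indefinitely with the same non-empty context, which yields $W_p = U_C^\omega = W_q$.
\end{itemize}

For the time bound, one scan of $\nxt$ builds the lists $\{q : \nxt[q] = p\}$ for all~$p$.
When we report a position, we mark it and unlink it from the list of its group, so that an unreported position of~$C$ is found in constant time.
Marked entries of a queue are discarded when they reach its front.
Each position is reported once and enqueued once, for a total of $\Oh{n}$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
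Line~\ref{lnInit} takes $\Oh{n}$ time with radix sort.
Lemmas~\ref{lemFirst} and~\ref{lemSecond} then give a circular suffix array in $\Oh{n}$ time, and writing $T[p^-]$ for each of its entries~$p$ gives the eBWT.
For the BBWT, we run the same algorithm on the factors returned by Duval's algorithm.
\end{proof}

\subsection{Space Complexity}

The arrays, lists, and queues hold $\Oh{n}$ entries in total, so the algorithm uses $\Oh{n}$ words.
In addition to their time bound, Bannai et al.~\cite{bannai21} discuss how to reduce the working space beyond the text and $\CSA$ to $\Oh{n}$ bits with in-place variants of SAIS.
We do not claim this refinement for our algorithm.

\section{Conclusion}

We have shown that the linear time bound for the BBWT and the eBWT follows from two invariants: the groups are ordered correctly, and all positions of a group read the same string on the way to their pointer targets.
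The first sweep is linear because a position can be cut out of its cycle only once.
The second sweep needs no delimiter to start from because positions that keep pointing into their own group spell the same infinite string.

\subsection*{Open Problems}

We chose linked lists to keep the proof short.
Can the two sweeps be run in linear time with $o(n \lg n)$ bits beyond the text and $\CSA$, and with an equally short analysis?

\end{document}
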